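\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{example}[theorem]{\sc Example}
\newtheorem{problem}[theorem]{\sc Problem}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{Measure-Preserving Lie Polynomials Are Primitive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a free Lie algebra of finite rank over a finite field. We prove
that a tuple in $F$ whose values are equidistributed on every finite Lie
algebra is part of a basis of $F$. We also prove that finitely generated
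subalgebras whose values are independent on every finite Lie algebra lie in
complementary free factors. Both results hold for ordinary and for restricted
Lie algebras, in every positive characteristic, and they cover the situation
in which the Jacobian criterion for primitivity fails. They are derived from
an exact formula for the stabilizer of a point under random vector fields.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a field of characteristic $p$ with $q$ elements and let $F$ be the
free Lie algebra over $K$ on $x_1,\ldots,x_d$. A tuple $w\in F^m$ defines, by
substitution, a map $\mathfrak g^d\to\mathfrak g^m$ for each finite Lie
algebra $\mathfrak g$. Suppose that $w$ is \emph{primitive}, i.e.\ that it
extends to a free generating set of $F$. Then all the fibres of this map have
the same size, so that $w$ \emph{preserves measure} on $\mathfrak g$.

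For words in a free group, the converse was a well-known conjecture. It was
proved by D.~Puder in rank two \cite{Pu} and by D.~Puder and O.~Parzanchevski
in general \cite{PP}. Their proof compares the numbers of fixed points of
random permutations. The companion problem, about words whose values are
independent, is the subject of the recent preprint \cite{Ind}.

In this paper we solve both problems for Lie algebras. The place of the
symmetric groups is taken by the Witt algebras $W_n=W(n;s)$ of vector fields
in $n$ divided power variables, and fixed points are replaced by zeros. Let
the entries of $w$ have degree smaller than $p^s$. Theorem
\ref{teo: primitive} shows that each of the following conditions implies the
other two.

\begin{itemize}
\item $w$ is primitive.
\item $w$ preserves measure on every finite Lie algebra.
\item For infinitely many $n$, if $X_1,\ldots,X_d\in W_n$ are chosen at
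random, then the $m$ vector fields $w(X_1,\ldots,X_d)$ vanish simultaneously
at the origin with probability $q^{-nm}$.
\end{itemize}

Theorem \ref{teo: independent} states that finitely generated subalgebras
$H_1,\ldots,H_k$ of $F$ are independent on every finite Lie algebra exactly
when $F$ is a free product $F_1*\cdots*F_k$ with $H_j\subseteq F_j$. The two
theorems remain true for restricted Lie algebras, where one takes $s=1$.

Let us recall the earlier work which is closest to ours.

\begin{itemize}
\item Primitivity is detected by Fox derivatives in free Lie algebras of
characteristic zero and in free restricted Lie algebras. This Jacobian
criterion is due to Mikhalev and Zolotykh \cite{MZ} and to Umirbaev
\cite{Um}. Where it is available, it offers another route to the equivalence
of the first two conditions above.

\item For ordinary Lie algebras in characteristic $p$ the Jacobian criterion
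is false, by an example of Mikhalev, Umirbaev and Zolotykh \cite{MUZ}. Their
element is not primitive, although it preserves measure on every finite
restricted Lie algebra, and in particular on every $\mathfrak{gl}_n(K)$. We
will see in Example \ref{ex: MUZ} how $W(n;2)$ detects it.

\item Ernst-West, Puder and Seidel \cite{EPS} count the fixed vectors of a
random word in $\mathrm{GL}_n(K)$ by revealing the matrices step by step, and
they organize the count by one-sided ideals. Section \ref{sec: stabilizers}
uses a procedure of this kind.
\end{itemize}

\medskip\noindent
\textbf{Methodology.} For a homomorphism $\alpha:F\to W_n$, the elements
whose image vanishes at the origin form a subalgebra, the stabilizer of
$\alpha$. The Poincar\'e--Birkhoff--Witt theorem shows that, in bounded degree,
this subalgebra accounts for all the relations satisfied by the evaluation at
the origin under the enveloping algebra of $F$ (Lemma \ref{lem: kernel}). This
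yields the exact law of the stabilizer (Theorem \ref{teo: law}). We then
regroup its terms by algebraic extensions, following the strategy of
\cite{PP}. Here the necessary estimate comes from the $q$-binomial theorem.

In Section \ref{sec: independent} we pass to wreath products, which were used
for word measures on groups in \cite{MP}. They allow us to read, from the
values of a subalgebra $H$, the probability that the smallest free factor
containing $H$ lies in the stabilizer. In this way the second problem is
reduced to the first. Examples and applications, including one to
characteristic zero, are gathered in Section \ref{sec: examples}.

\medskip\noindent
\textbf{Primitivity rank.} The method also measures the failure of
equidistribution. Let $H$ be a finitely generated subalgebra which is not a
free factor of $F$. As in \cite{Pu}, let $\pi(H)$ be the least rank of a
subalgebra containing $H$ in which $H$ is not a free factor, and let $c(H)$ be
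the number of such subalgebras of rank $\pi(H)$. By Corollary
\ref{coro: asymptotic}, the probability that $H$ vanishes at the origin is
\begin{equation*}
q^{-n\rk H}+c(H)\,q^{-n\pi(H)}+O\bigl(q^{-n(\pi(H)+1)}\bigr).
\end{equation*}

\section{Preliminaries}

From now on $K$ has $q$ elements and characteristic $p$. Random elements of
finite sets are always uniformly distributed.

We treat two cases at once. In the \textbf{ordinary case}, $U(\mathfrak g)$ is
the universal enveloping algebra of $\mathfrak g$. In the \textbf{restricted
case}, it is the restricted enveloping algebra, and all Lie algebras,
subalgebras, ideals, homomorphisms and free objects are restricted. We write
PBW for the Poincar\'e--Birkhoff--Witt theorem of the case at hand, and
$\langle S\rangle$ for the Lie subalgebra generated by $S$.

\begin{definition}
Let $F$ be the free Lie algebra on $x_1,\ldots,x_d$. We regard it inside the
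free associative algebra $T=U(F)$, whose augmentation ideal is denoted by
$T^+$. A \textbf{basis} of a free Lie algebra $N$ is a free generating set,
and its cardinality is the \textbf{rank} $\rk N$. A \textbf{free factor} of
$N$ is a subalgebra generated by part of a basis. A tuple is
\textbf{primitive} if its entries are distinct members of a basis.
\end{definition}

\begin{definition}
Let $\mathfrak g$ be a finite Lie algebra and let
$\alpha\in\Hom(F,\mathfrak g)$ be random. A tuple $w\in F^m$
\textbf{preserves measure} on $\mathfrak g$ if $\alpha(w)$ is uniformly
distributed in $\mathfrak g^m$. Subalgebras $H_1,\ldots,H_k$ are
\textbf{independent} on $\mathfrak g$ if the restrictions $\alpha|_{H_j}$ are
mutually independent random variables.
\end{definition}

\begin{lemma}\label{lem: Hopfian}
Let $N$ be free of finite rank $r$. A generating family of $N$ has at least
$r$ members, and it is a basis if it has exactly $r$.
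\end{lemma}

\begin{proof}
Let $I$ be the augmentation ideal of $U(N)$. The family spans $I/I^2$, which
has dimension $r$. A surjective endomorphism of $N$ induces a surjective, hence
bijective, endomorphism of each finite dimensional algebra $U(N)/I^j$. It is
injective because $\bigcap_j I^j=0$.
\end{proof}

\begin{claim}\label{claim: degrees}
Let $\Gamma$ be $\mathbb N$, or $\mathbb N^2$ with the lexicographic order. By
assigning a nonzero weight $d_i\in\Gamma$ to each $x_i$ we grade $T$ and $F$.
For $0\neq u\in T$, let $\overline u$ be the homogeneous component of $u$ of
highest degree, and let $\deg u$ be this degree. For a subspace $S\subseteq T$
we denote by $\overline S$ the span of the leading forms $\overline u$ with
$0\ne u\in S$. The symbols $S_{\le m}$ and $S_{<m}$ stand for the subspaces of
elements of $S$ of degree at most $m$ and smaller than $m$. If $M$ is a
subalgebra of $F$, then $\overline M$ is a graded subalgebra.
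\end{claim}

We need the theorem of Shirshov and Witt \cite{Sh,Wi} in the following form. A
proof is included in the appendix.

\begin{lemma}\label{lem: reduced}
Every subalgebra $M$ of $F$ has a subset $B$ with the following properties.
\begin{enumerate}
\item The leading forms $\overline b$, $b\in B$, generate $\overline M$ and
are right linearly independent over $T$.
\item $B$ is a basis of $M$. The degree on $M$ defined by this basis and the
weights $\deg b$ agrees with the degree induced from $F$.
\item $\overline{MT}=\overline M\,T=\bigoplus_{b\in B}\overline b\,T$ and
$\overline{MT^+}=\bigoplus_{b\in B}\overline b\,T^+$.
\end{enumerate}
\end{lemma}

Such a set will be called a \textbf{reduced basis} of $M$.

\begin{claim}\label{claim: Witt}
We recall the Witt algebras (see \cite{St}). Fix $s\ge1$, let $V$ be a vector
space with basis $\partial_1,\ldots,\partial_n$, and set
\begin{equation*}
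\mathcal D=S(V)/\bigl(v^{p^s}\mid v\in V\bigr).
\end{equation*}
This is a graded Hopf algebra with $\Delta(v)=v\otimes1+1\otimes v$ for
$v\in V$. Its grading will be called the \emph{order}. The dual algebra
$\mathcal O=\mathcal D^*$ is a truncated algebra of divided powers. For
$f\in\mathcal O$ we put $f(0)=\langle1,f\rangle$. Each $\partial_j$ acts on
$\mathcal O$ as the derivation given by
$\langle\delta,\partial_jf\rangle=\langle\delta\partial_j,f\rangle$. The
\textbf{Witt algebra} is
\begin{equation*}
W_n=W(n;s)=\bigoplus_{j=1}^n\mathcal O\partial_j\subseteq
\mathrm{Der}(\mathcal O).
\end{equation*}
For $s=1$ it equals $\mathrm{Der}(\mathcal O)$, and so it is restricted.

An element $X=\sum_jf_j\partial_j$ amounts to an arbitrary linear map
$\xi_X:\mathcal D\to V$, namely
$\xi_X(\delta)=\sum_j\langle\delta,f_j\rangle\partial_j$. We put
$X(0)=\xi_X(1)$. The condition $X(0)=0$ says that $(Xf)(0)=0$ for all $f$.
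Hence it defines a subalgebra $W_n^0$, which is restricted if $s=1$.

By transposition, $W_n$ acts on $\mathcal D$ from the right:
\begin{equation}\label{form: action}
\delta\cdot X=\sum\delta_{(2)}\,\xi_X(\delta_{(1)}).
\end{equation}
Two consequences will be used. The component of order one of $\delta\cdot X$
is $\xi_X(\delta)$. If $\delta$ has order at most $r$, then
$\delta\cdot X-\delta X(0)$ has order at most $r$.
\end{claim}

\section{Algebraic extensions}\label{sec: algebraic}

The notion below goes back, for free groups, to Takahasi \cite{Ta} (see also
\cite{MVW}). In this section we check that its basic properties persist for
Lie algebras.

\begin{definition}
Let $H\subseteq N$ be subalgebras of $F$. We call $N$ an \textbf{algebraic
extension} of $H$ if no proper free factor of $N$ contains $H$.
\end{definition}

\begin{lemma}\label{lem: intersection}
Let $N$ be free of finite rank, let $A$ be a free factor of $N$ and let $M$ be
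a subalgebra of $N$. Then $A\cap M$ is a free factor of $M$.
\end{lemma}

\begin{proof}
Extend a basis of $A$ to one of $N$. Give the weight $(0,1)$ to the basis
elements in $A$ and the weight $(1,0)$ to the others. A nonzero element of $N$
lies in $A$ if and only if its degree lies in $0\times\mathbb N$. Let $B$ be a
reduced basis of $M$. By Lemma \ref{lem: reduced}(2), an element of $M$ has
such a degree if and only if it involves only members of $B\cap A$. Thus
$A\cap M=\langle B\cap A\rangle$.
\end{proof}

\begin{proposition}\label{pro: closure}
Let $H\subseteq N$, with $N$ free of finite rank. Exactly one free factor $A$
of $N$ is an algebraic extension of $H$. It contains every algebraic extension
of $H$ which lies in $N$.
\end{proposition}

\begin{proof}
A free factor $A\supseteq H$ of least rank is algebraic over $H$. Let
$M\subseteq N$ be algebraic over $H$. By Lemma \ref{lem: intersection},
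$A\cap M$ is a free factor of $M$ containing $H$, whence $M\subseteq A$.
Uniqueness follows.
\end{proof}

We will call $A$ the \textbf{closure} of $H$ in $N$.

\begin{claim}\label{claim: poset}
Suppose that the weights are positive integers and fix an integer $D$ with
$D\ge d_i$ for all $i$. Let $\mathcal L_D$ be the set of subalgebras generated
by subsets of $F_{\le D}$. It is finite, since $K$ is finite.

Let $B$ be a reduced basis of a subalgebra $M$. Then
$\langle M_{\le D}\rangle$ is generated by the members of $B$ of degree at most
$D$, so it is a free factor of $M$. Consequently, if $M\in\mathcal L_D$, all
members of $B$ have degree at most $D$. Moreover, every algebraic extension of
a member of $\mathcal L_D$ belongs to $\mathcal L_D$.
\end{claim}

\section{Stabilizers of random vector fields}\label{sec: stabilizers}

In this section the weights $d_i$ are arbitrary positive integers and $D$ is as
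in \ref{claim: poset}. For the rest of the paper, the parameter $s$ of $W_n$ is
subject to the following convention:
\begin{equation}\label{form: convention}
p^s>D\ \text{ in the ordinary case},\qquad s=1\ \text{ in the restricted case}.
\end{equation}

\begin{definition}
The \textbf{stabilizer} of $\alpha\in\Hom(F,W_n)$ is the subalgebra
$\St(\alpha)=\alpha^{-1}(W_n^0)$. We set
\begin{equation*}
M(\alpha)=\langle\St(\alpha)_{\le D}\rangle\in\mathcal L_D.
\end{equation*}
\end{definition}

Note that $M(\alpha)_{\le D}=\St(\alpha)_{\le D}$. Thus a member of
$\mathcal L_D$ lies in $\St(\alpha)$ if and only if it lies in $M(\alpha)$.

\begin{claim}\label{claim: orbit}
Extend $\alpha$ to an algebra map $T\to\mathrm{End}_K(\mathcal O)$, and define
$\omega:T\to\mathcal D$ by
\begin{equation*}
\langle\omega(u),f\rangle=(\alpha(u)f)(0).
\end{equation*}
Since the $\alpha(x_i)$ are derivations, $\omega$ is a coalgebra map. For
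$u\in T$ and $y\in F$ we have $\omega(uy)=\omega(u)\cdot\alpha(y)$ and
$\omega(y)=\alpha(y)(0)$.

Let $\varphi:T^+\to V$ be the component of order one of $\omega$, so that
$\St(\alpha)=F\cap\ker\varphi$. Write $\xi_i=\xi_{\alpha(x_i)}$. By
(\ref{form: action}),
\begin{equation}\label{form: recursion}
\varphi(ux_i)=\xi_i(\omega(u)),\qquad
\omega(ux_i)=\sum\omega(u_{(2)})\,\varphi(u_{(1)}x_i).
\end{equation}
In particular, the restriction of $\varphi$ to $T^+_{\le m}$ determines the
restriction of $\omega$ to $T_{\le m}$.
\end{claim}

\begin{lemma}\label{lem: kernel}
Let $m\le D$ and let $M\subseteq\St(\alpha)$ be a subalgebra such that
$M_{\le m}=\St(\alpha)_{\le m}$. Then $(\ker\omega)_{\le m}=(MT)_{\le m}$.
\end{lemma}

\begin{proof}
The kernel of $\omega$ is a right ideal containing $M$, so it contains $MT$.
Choose homogeneous elements $y_1,\ldots,y_a$ of $F$ which form a basis of
$F_{\le m}$ modulo $\overline M_{\le m}$. They are also a basis modulo
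$M_{\le m}$. Hence the vectors $v_j=\omega(y_j)\in V$ are linearly independent.

Consider the monomials $y^e=y_1^{e_1}\cdots y_a^{e_a}$ of degree at most $m$,
with all $e_j<p$ in the restricted case. By PBW they span $T_{\le m}$ modulo
$(\overline MT)_{\le m}$. By Lemma \ref{lem: reduced}(3) and induction on the
degree, they span it modulo $(MT)_{\le m}$ too. Now \ref{claim: Witt} gives
\begin{equation*}
\omega(y^e)=v_1^{e_1}\cdots v_a^{e_a}+\text{terms of lower order}.
\end{equation*}
In the ordinary case $e_1+\cdots+e_a\le D<p^s$, and in the restricted case all
$e_j<p$. In both cases the monomials $v_1^{e_1}\cdots v_a^{e_a}$ are linearly
independent in $\mathcal D$. So are the $\omega(y^e)$, and the assertion
follows.
\end{proof}

\begin{lemma}\label{lem: fresh}
Let $\alpha$ be random and let $1\le m\le D$. Condition on a possible value of
$\varphi|_{T^+_{<m}}$, and set $M'=\langle\St(\alpha)_{<m}\rangle$. Then
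$\varphi|_{F_{\le m}}$ is uniformly distributed among the linear maps
$F_{\le m}\to V$ which vanish on $M'_{\le m}$ and take the given values on
$F_{<m}$.
\end{lemma}

\begin{proof}
Let $\varphi_0$ be the given value, and let $\omega_0$ be the corresponding
value of $\omega$ on $T_{<m}$. By (\ref{form: recursion}) and induction on the
degree, the event on which we condition is described by the equations
\begin{equation*}
\xi_i(\omega_0(u))=\varphi_0(ux_i),\qquad u\in T_{<m-d_i},\quad 1\le i\le d.
\end{equation*}
These are affine equations in the independent random maps
$\xi_i\in\Hom_K(\mathcal D,V)$. On this event, the restriction of $\varphi$ to
$T^+_{\le m}=\bigoplus_iT_{\le m-d_i}\,x_i$ is the map
$ux_i\mapsto\xi_i(\omega_0(u))$. The latter depends linearly on
$(\xi_1,\ldots,\xi_d)$. When the $\xi_i$ vary freely, it runs through all
linear maps vanishing on
\begin{equation*}
E=\bigoplus_i(\ker\omega_0)_{\le m-d_i}\,x_i=(M'T^+)_{\le m},
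\end{equation*}
where the second equality is given by Lemma \ref{lem: kernel}. Therefore,
conditionally, $\varphi|_{T^+_{\le m}}$ is uniform among the linear maps with a
prescribed restriction to $E+T^+_{<m}$.

Since $M'\subseteq\St(\alpha)$, it remains to prove that
\begin{equation*}
F_{\le m}\cap(E+T^+_{<m})=M'_{\le m}+F_{<m}.
\end{equation*}
An element of $M'_{\le m}$ is an associative polynomial without constant term
in elements of $M'_{<m}$. Its linear part lies in $F_{<m}$ and the remainder
lies in $E$. This gives one inclusion. Conversely, let $y$ be an element of
degree $m$ of the left-hand side. By Lemma \ref{lem: reduced}(3) and PBW,
$\overline y\in F\cap\overline{M'}\,T=\overline{M'}$. Thus
$y\in M'_{\le m}+F_{<m}$.
\end{proof}

\begin{theorem}\label{teo: law}
Let $M\in\mathcal L_D$ and let $a=\dim F_{\le D}/M_{\le D}$. For every $n\ge1$
and a random $\alpha\in\Hom(F,W_n)$,
\begin{equation*}
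\Pr\bigl[M(\alpha)=M\bigr]=q^{-n\rk M}\prod_{i=0}^{a-1}\bigl(1-q^{i-n}\bigr).
\end{equation*}
\end{theorem}

\begin{proof}
The event in question is $\St(\alpha)_{\le D}=M_{\le D}$. Let $B$ be a reduced
basis of $M$, let $B_m$ be the set of its members of degree $m$, and put
$a_m=\dim F_{\le m}/M_{\le m}$. Condition on a value of $\varphi|_{T^+_{<m}}$
for which $\St(\alpha)_{<m}=M_{<m}$. The subalgebra $M'$ of Lemma
\ref{lem: fresh} is then generated by $B_1\cup\cdots\cup B_{m-1}$, and
$M_{\le m}=M'_{\le m}\oplus KB_m$. Hence a basis of $F_{\le m}$ modulo
$M'_{\le m}+F_{<m}$ consists of $B_m$ and of $a_m-a_{m-1}$ further elements.

By Lemma \ref{lem: fresh}, the values of $\varphi$ on this basis are
independent and uniform. We have $\St(\alpha)_{\le m}=M_{\le m}$ if and only if
$\varphi$ vanishes on $B_m$ and the further values are linearly independent
modulo $\varphi(F_{<m})$. This subspace has dimension $a_{m-1}$, so the
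conditional probability is
\begin{equation*}
q^{-n|B_m|}\prod_{i=a_{m-1}}^{a_m-1}\bigl(1-q^{i-n}\bigr).
\end{equation*}
Multiply over $m=1,\ldots,D$ and recall \ref{claim: poset}. If some step has
probability zero, both sides of the formula vanish.
\end{proof}

\section{Primitivity rank}\label{sec: rank}

From now on all the $x_i$ have weight one. Our next goal is to compute the
probability that a given subalgebra vanishes at the origin, and to extract from
it a test for primitivity.

\begin{definition}
For $H\subseteq N$ in $\mathcal L_D$, we set
\begin{equation*}
\Psi_{H,N}(t)=\sum_{\substack{M\in\mathcal L_D\\ H\subseteq M\subseteq N}}
t^{\rk M}\prod_{0\le i<\dim N_{\le D}/M_{\le D}}(1-q^it)\ \in\mathbb Z[t].
\end{equation*}
\end{definition}

Apply Theorem \ref{teo: law} to $N$, with a reduced basis and the weights
$\deg b$. In view of Lemma \ref{lem: reduced}(2), we obtain
\begin{equation}\label{form: probability}
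\Pr\bigl[\alpha(H)\subseteq W_n^0\bigr]=\Psi_{H,N}(q^{-n})
\qquad\text{for a random }\alpha\in\Hom(N,W_n).
\end{equation}

\begin{theorem}\label{teo: expansion}
Let $H\in\mathcal L_D$. There are polynomials $R_A\in\mathbb Z[t]$, indexed by
the algebraic extensions $A$ of $H$, such that
\begin{equation*}
R_H=t^{\rk H},\qquad R_A\equiv t^{\rk A}\pmod{t^{\rk A+1}},\qquad
\Psi_{H,N}=\sum_{A\subseteq N}R_A
\end{equation*}
for every $N\in\mathcal L_D$ containing $H$.
\end{theorem}

\begin{proof}
Put $\mu_j=(-1)^jq^{j(j-1)/2}$. The $q$-binomial theorem reads
\begin{equation*}
\prod_{i=0}^{a-1}(1-q^it)=\sum_{S\subseteq K^a}\mu_{\dim S}\,t^{\dim S},
\end{equation*}
where $S$ runs through the subspaces of $K^a$. For an arbitrary
$A\in\mathcal L_D$ containing $H$, define
\begin{equation}\label{form: R}
R_A=\sum_{(M,S)}\mu_j\,t^{\rk M+j},\qquad j=\dim S/M_{\le D}.
\end{equation}
Here $M\in\mathcal L_D$ contains $H$, and $S$ is a subspace such that
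$M_{\le D}\subseteq S\subseteq F_{\le D}$ and $\langle S\rangle=A$. Expanding
the products in $\Psi_{H,N}$ and collecting the terms according to
$\langle S\rangle$, we get
\begin{equation}\label{form: all}
\Psi_{H,N}=\sum_{A\in\mathcal L_D,\ H\subseteq A\subseteq N}R_A.
\end{equation}

Let us prove, by induction on the finite poset $\mathcal L_D$, that $R_N=0$ if
$N$ is not algebraic over $H$. Let $C\neq N$ be the closure of $H$ in $N$. It
belongs to $\mathcal L_D$ by \ref{claim: poset}. A random homomorphism on $N$
restricts to a uniformly distributed one on the free factor $C$. By
(\ref{form: probability}), the polynomials $\Psi_{H,N}$ and $\Psi_{H,C}$ agree
at infinitely many points, so they are equal. By (\ref{form: all}), the sum of
the $R_A$ with $H\subseteq A\subseteq N$ and $A\not\subseteq C$ is zero. None
of these $A$ is algebraic over $H$, by Proposition \ref{pro: closure}. The terms
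with $A\ne N$ vanish by induction, and hence $R_N=0$.

Now let $A$ be algebraic over $H$, and let $(M,S)$ occur in (\ref{form: R}). A
basis of $M$, together with $j$ elements of $S$, generates $A$. By Lemma
\ref{lem: Hopfian} we have $\rk M+j\ge\rk A$, and in case of equality $M$ is a
free factor of $A$. Since $H\subseteq M$, equality occurs only for the pair
$(A,A_{\le D})$, which contributes $t^{\rk A}$. For $A=H$ there is no other
pair.
\end{proof}

\begin{definition}
Let $H\in\mathcal L_D$ be a subalgebra which is not a free factor of $F$. Its
\textbf{primitivity rank} $\pi(H)$ is the least rank of a subalgebra
$N\supseteq H$ in which $H$ is not a free factor. We denote by $c(H)$ the number
of subalgebras $N$ attaining this minimum.
\end{definition}

A subalgebra $N$ attaining the minimum equals the closure of $H$ in $N$. Thus
these subalgebras are the proper algebraic extensions of $H$ of least rank. In
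particular $1\le c(H)<\infty$, and Theorem \ref{teo: expansion} has the
following consequence.

\begin{corollary}\label{coro: asymptotic}
Let $H\in\mathcal L_D$. If $H$ is a free factor of $F$, then
$\Psi_{H,F}=t^{\rk H}$. Otherwise
\begin{equation*}
\Psi_{H,F}-t^{\rk H}\equiv c(H)\,t^{\pi(H)}\pmod{t^{\pi(H)+1}}.
\end{equation*}
\end{corollary}

We are ready for the first main result.

\begin{theorem}\label{teo: primitive}
Let $w=(w_1,\ldots,w_m)$ be a tuple in $F_{\le D}$ and let $s$ satisfy
(\ref{form: convention}). These conditions on $w$ are equivalent.
\begin{enumerate}
\item[(i)] $w$ is primitive.
\item[(ii)] $w$ preserves measure on every finite Lie algebra.
\item[(iii)] $w$ preserves measure on $W_n$ for infinitely many $n$.
\item[(iv)] For infinitely many $n$, a random $\alpha\in\Hom(F,W_n)$ maps all
the $w_i$ into $W_n^0$ with probability $q^{-nm}$.
\end{enumerate}
\end{theorem}

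\begin{proof}
$(i)\Rightarrow(ii)$ The values of a homomorphism on a basis can be prescribed
freely.

$(ii)\Rightarrow(iii)\Rightarrow(iv)$ The algebra $W_n$ is finite, and $W_n^0$
has codimension $n$.

$(iv)\Rightarrow(i)$ Set $H=\langle w_1,\ldots,w_m\rangle$, so that
$\rk H\le m$. By (\ref{form: probability}) we have $\Psi_{H,F}=t^m$. The
polynomial $t^m-t^{\rk H}$ either vanishes or has lowest coefficient $-1$. By
Corollary \ref{coro: asymptotic}, $H$ is a free factor and $\rk H=m$. By Lemma
\ref{lem: Hopfian}, $w$ is a basis of $H$.
\end{proof}

\section{Independent subalgebras}\label{sec: independent}

This section deals with the second problem. We first introduce the finite Lie
algebras on which independence will be tested.

\begin{claim}\label{claim: wreath}
Let $\mathfrak g$ be a finite Lie algebra. On the algebra
$U(\mathfrak g)\otimes\mathcal O$, let $\mathfrak g\otimes\mathcal O$ act by left
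multiplication and let $W_n$ act through the second factor. The operators
$\gamma+X$, with $\gamma\in\mathfrak g\otimes\mathcal O$ and $X\in W_n$, form a
finite Lie algebra, the \textbf{wreath product}
\begin{equation*}
\mathfrak g\wr W_n=(\mathfrak g\otimes\mathcal O)\rtimes W_n.
\end{equation*}
In the restricted case both this algebra and its ideal
$\mathfrak g\otimes\mathcal O$ are closed under $p$-th powers, by Jacobson's
formula. Evaluation at $0$ identifies $U(\mathfrak g)$ with a quotient of
$U(\mathfrak g)\otimes\mathcal O$. If $X\in W_n^0$, then $\gamma+X$ induces on
this quotient the left multiplication by $\gamma(0)$. Hence we have a
homomorphism
\begin{equation*}
\mathrm{ev}:(\mathfrak g\otimes\mathcal O)\rtimes W_n^0\to\mathfrak g,\qquad
\gamma+X\mapsto\gamma(0).
\end{equation*}
\end{claim}

\begin{lemma}\label{lem: wreath}
Let $\beta\in\Hom(F,\mathfrak g\wr W_n)$ be random. Condition on its projection
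$\alpha\in\Hom(F,W_n)$ and set $M=M(\alpha)$. Then
$\mathrm{ev}\circ\beta|_M$ is uniformly distributed in $\Hom(M,\mathfrak g)$.
\end{lemma}

\begin{proof}
Write $\beta(x_i)=\gamma_i+\alpha(x_i)$. The $\gamma_i$ are independent and
uniform in $\mathfrak g\otimes\mathcal O=\Hom_K(\mathcal D,\mathfrak g)$. Define
linear maps $\sigma:T^+\to U(\mathfrak g)$ and $\lambda:T^+\to\mathfrak g$ by
\begin{equation*}
\sigma(u)=(\beta(u)1)(0),\qquad
\lambda(ux_i)=(\alpha(u)\gamma_i)(0)=\gamma_i(\omega(u)).
\end{equation*}
On $M$ we have $\sigma=\mathrm{ev}\circ\beta$. If $u$ is a word, the Leibniz rule
shows that $\sigma(u)-\lambda(u)$ is a sum of products of values of $\lambda$ on
proper subsequences of $u$. Hence the restriction of $\sigma-\lambda$ to
$T^+_{\le m}$ is determined by $\lambda|_{T^+_{<m}}$.

By Lemma \ref{lem: kernel}, $\lambda|_{T^+_{\le D}}$ is uniform among the linear
maps which vanish on $(MT^+)_{\le D}$. Let $B$ be a reduced basis of $M$ and let
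$B_m$ be the set of its members of degree $m\le D$. By Lemma
\ref{lem: reduced}(1) and (3), the set $B_m$ is linearly independent modulo
$MT^++T^+_{<m}$. So, given $\lambda|_{T^+_{<m}}$, the values $\lambda(b)$ with
$b\in B_m$ are independent and uniform. The same is then true of the values
$\sigma(b)$. The values of $\sigma$ on the members of $B$ of lower degree are
determined by $\lambda|_{T^+_{<m}}$. By induction on $m$, the restriction
$\sigma|_B$ is uniform in $\mathfrak g^B$.
\end{proof}

\begin{proposition}\label{pro: detect}
For $1\le j\le k$, let $w^j$ be an $m_j$-tuple in $F_{\le D}$, let
$H_j=\langle w^j\rangle$, and let $A_j$ be the closure of $H_j$ in $F$. For
every $n$ there are a finite Lie algebra $G$ and functions
$\Theta_j:G^{m_j}\to\mathbb Q$ such that, for all $J\subseteq\{1,\ldots,k\}$,
\begin{equation*}
\mathbb E\prod_{j\in J}\Theta_j\bigl(\beta(w^j)\bigr)
=\Pr\bigl[\alpha(A_j)\subseteq W_n^0\text{ for all }j\in J\bigr],
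\end{equation*}
where $\beta\in\Hom(F,G)$ and $\alpha\in\Hom(F,W_n)$ are random. Moreover, $G$
and the $\Theta_j$ depend on the tuples only through the numbers $m_j$ and the
polynomials $\Psi_{H_j,F}$.
\end{proposition}

\begin{proof}
Let $M\in\mathcal L_D$ contain $H_j$. By Theorem \ref{teo: expansion},
$\Psi_{H_j,F}-\Psi_{H_j,M}$ is the sum of the polynomials $R_A$ attached to the
algebraic extensions $A\not\subseteq M$ of $H_j$. Each of them has lowest
coefficient $1$, so a nonempty sum is nonzero. Since $A_j$ is the largest
algebraic extension of $H_j$, we get
\begin{equation}\label{form: separation}
\Psi_{H_j,M}=\Psi_{H_j,F}\quad\Longleftrightarrow\quad A_j\subseteq M.
\end{equation}
There are finitely many polynomials $\Psi_{H,M}$ with $H\subseteq M$ in
$\mathcal L_D$. Choose $r$ such that distinct ones take distinct values at
$q^{-r}$. By interpolation, choose $f_j=\sum_{l=0}^{e}f_{jl}t^l\in\mathbb Q[t]$
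which equals $1$ at $\Psi_{H_j,F}(q^{-r})$ and vanishes at all the other values.

Let $\mathfrak g$ be the direct product of copies of $W_r$ indexed by the pairs
$(j,h)$ with $1\le j\le k$ and $1\le h\le e$. For $y\in\mathfrak g^{m_j}$, let
$\chi_{jh}(y)$ be $1$ if the $(j,h)$-components of all entries of $y$ lie in
$W_r^0$, and $0$ otherwise. Put
\begin{equation*}
\theta_j=\sum_{l=0}^ef_{jl}\,\chi_{j1}\cdots\chi_{jl}.
\end{equation*}
The components of a random $\eta\in\Hom(M,\mathfrak g)$ are independent. By
(\ref{form: probability}) and (\ref{form: separation}), whenever
$H_j\subseteq M$ we have
\begin{equation}\label{form: indicator}
\mathbb E\,\theta_j\bigl(\eta(w^j)\bigr)=f_j\bigl(\Psi_{H_j,M}(q^{-r})\bigr)=
\begin{cases}1&\text{if }A_j\subseteq M,\\0&\text{otherwise.}\end{cases}
\end{equation}
Furthermore, different $\theta_j$ involve disjoint sets of components.

Set $G=\mathfrak g\wr W_n$. Let $\Theta_j$ be $\theta_j\circ\mathrm{ev}$ on the
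tuples with all entries in the domain of $\mathrm{ev}$, and zero on the other
tuples. Condition on the projection $\alpha$ of $\beta$. If
$H_j\not\subseteq M(\alpha)$ for some $j\in J$, then the product in the statement
is zero, and also $A_j\not\subseteq M(\alpha)$. Otherwise Lemma
\ref{lem: wreath} and (\ref{form: indicator}) apply. In both situations, the
conditional expectation of the product is $1$ if $A_j\subseteq M(\alpha)$ for all
$j\in J$, and it is $0$ if not. We conclude by averaging over $\alpha$.
\end{proof}

\begin{theorem}\label{teo: independent}
For finitely generated subalgebras $H_1,\ldots,H_k$ of $F$, these conditions are
equivalent.
\begin{enumerate}
\item[(i)] $F$ has a basis $B_1\sqcup\cdots\sqcup B_k$ such that
$H_j\subseteq\langle B_j\rangle$ for every $j$.
\item[(ii)] $H_1,\ldots,H_k$ are independent on every finite Lie algebra.
\end{enumerate}
\end{theorem}

\begin{proof}
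$(i)\Rightarrow(ii)$ A random homomorphism takes independent values on a basis.

$(ii)\Rightarrow(i)$ Choose generating tuples $w^j$ of the $H_j$, a bound $D$ for
their degrees, and $s$ as in (\ref{form: convention}). In the notation of
Proposition \ref{pro: detect}, the variables $\Theta_j(\beta(w^j))$ are
independent. Since each $A_j$ is a free factor of $F$, for every $n$ we get
\begin{equation*}
\Pr\bigl[\alpha(A_j)\subseteq W_n^0\text{ for all }j\bigr]
=\prod_j\Pr\bigl[\alpha(A_j)\subseteq W_n^0\bigr]
=q^{-n(\rk A_1+\cdots+\rk A_k)}.
\end{equation*}
Let $B_j$ be a basis of $A_j$. The concatenation of $B_1,\ldots,B_k$ can be taken
in $F_{\le D}$ by \ref{claim: poset}, and it satisfies condition (iv) of Theorem
\ref{teo: primitive}. Hence it extends to a basis of $F$. We add the missing
elements to $B_1$.
\end{proof}

\section{Some examples and applications}\label{sec: examples}

\begin{example}\label{ex: MUZ}
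Let $p>2$ and $d=3$. In the ordinary case, consider the element of \cite{MUZ},
\begin{equation*}
w=x_1+[x_2,x_3]+(\ad x_1)^p(x_3).
\end{equation*}
In $T$ it equals $x_1+[x_2+x_1^p,x_3]$. Thus $w,\ x_2+x_1^p,\ x_3$ is a basis of
the free restricted Lie algebra, and $w$ preserves measure on all finite
restricted Lie algebras.

Take $D=p+1$ and $s=2$, and put $v_i=\alpha(x_i)(0)$. By (\ref{form: recursion}),
\begin{equation*}
\varphi(w)=v_1+\xi_3\bigl(v_2+\omega(x_1^p)\bigr)-\xi_2(v_3)-\varphi(x_3x_1^p).
\end{equation*}
If $v_3\neq0$, the term $\xi_2(v_3)$ is uniform and independent of the others. If
$v_3=0$, the last two terms vanish. The element $v_2+\omega(x_1^p)$ has zero
counit, and it is nonzero unless $v_1=v_2=0$, because its component of order $p$
is $v_1^p$. So $\varphi(w)$ is conditionally uniform unless $v_1=v_2=v_3=0$, in
which case it is zero. For $H=Kw$ we find
\begin{equation*}
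\Psi_{H,F}=t^3+(1-t^3)t=t+t^3-t^4.
\end{equation*}
Hence $\pi(H)=3$, $c(H)=1$, and $w$ preserves measure on no $W(n;2)$. In
particular, in the ordinary case one cannot always take $s=1$ in Theorem
\ref{teo: primitive}.
\end{example}

\begin{corollary}
Let $w\in F^m$. If $w$ is congruent to a primitive tuple modulo every ideal of
finite codimension, then $w$ is primitive. In other words, primitive tuples form a
closed set in the profinite topology.
\end{corollary}

\begin{proof}
Let $\mathfrak g$ be finite. The intersection of the kernels of all homomorphisms
$F\to\mathfrak g$ has finite codimension. So $w$ defines on $\mathfrak g$ the same
map as some primitive tuple, and Theorem \ref{teo: primitive} applies.
\end{proof}

\begin{corollary}
Let $w,w'$ be nonzero elements of $F$ whose values have the same distribution on
every finite Lie algebra. Then the smallest free factors containing $w$ and $w'$
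have the same rank. If $w$ is not primitive, then neither is $w'$, and
$\langle w\rangle$, $\langle w'\rangle$ have the same invariants $\pi$ and $c$.
\end{corollary}

\begin{proof}
By (\ref{form: probability}), $\Psi_{\langle w\rangle,F}=\Psi_{\langle
w'\rangle,F}$. Both subalgebras have rank one, so the last assertion follows from
Corollary \ref{coro: asymptotic}. Let $A$ and $A'$ be the two closures.
Proposition \ref{pro: detect}, with $k=1$, provides a single function $\Theta$
such that $\mathbb E\,\Theta(\beta(w))=q^{-n\rk A}$ and
$\mathbb E\,\Theta(\beta(w'))=q^{-n\rk A'}$. These expectations are equal.
\end{proof}

For the passage to characteristic zero we use the Jacobian criterion
\cite{MZ,Um}. It says that an element $w=\sum_iu_ix_i$ of the free Lie algebra
over $\mathbb Q$, where the $u_i$ lie in the free associative algebra
$T_{\mathbb Q}$, is primitive if and only if
$\sum_iu_iT_{\mathbb Q}=T_{\mathbb Q}$.

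\begin{corollary}
For a Lie polynomial $w$ with integer coefficients, these conditions are
equivalent.
\begin{enumerate}
\item[(i)] $w$ is primitive over $\mathbb Q$.
\item[(ii)] For all but finitely many primes $p$, it preserves measure on every
finite Lie algebra over $\mathbb F_p$.
\item[(iii)] There are infinitely many primes $p$ for which it preserves measure
on infinitely many of the algebras $W(n;1)$ over $\mathbb F_p$.
\end{enumerate}
\end{corollary}

\begin{proof}
$(i)\Rightarrow(ii)$ An automorphism sending $x_1$ to $w$ and its inverse can be
reduced modulo almost every prime.

$(ii)\Rightarrow(iii)$ This is clear.

$(iii)\Rightarrow(i)$ Let $D$ bound the degree of $w=\sum_iu_ix_i$. By Theorem
\ref{teo: primitive}, $w$ is primitive modulo infinitely many primes $p>D$. For
such a prime, $w$ belongs to a basis of the left $T$-module $T^+$. Applying the
corresponding coordinate function, we get
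$\sum_iu_it_i=1$ for suitable $t_i\in T$.

Assume that $w$ is not primitive over $\mathbb Q$, so that the right ideal
$I=\sum_iu_iT_{\mathbb Q}$ is proper. The class $z$ of $1$ in the finite
dimensional space $Z=(T_{\mathbb Q})_{\le D}/I_{\le D}$ is then nonzero. Right
multiplication by $x_i$ is well defined on the image of $(T_{\mathbb Q})_{<D}$,
and we extend it linearly to $Z$. This makes $Z$ a right module with $zu_i=0$ for
all $i$. For almost all $p$ these data can be reduced modulo $p$, keeping
$z\neq0$. This contradicts $\sum_iu_it_i=1$.
\end{proof}

Our arguments rely on vector fields, and they leave the following question open.

\begin{problem}
In the restricted case, decide whether an element of $F$ which preserves measure
on $\mathfrak{gl}_n(K)$ for all $n$ must be primitive. In the ordinary case the
answer is negative by Example \ref{ex: MUZ}.
\end{problem}

\appendix

\section{Reduced bases}

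\begin{proof}[Proof of Lemma \ref{lem: reduced}]
Let $R=U(\overline M)$, a graded subalgebra of $T$ with augmentation ideal $R^+$.
By PBW, $T$ is a free left $R$-module. Hence multiplication gives an isomorphism
$R^+\otimes_RT\simeq\overline MT$. Tensoring with $K$ over $T$, we obtain
\begin{equation*}
R^+/(R^+)^2\simeq\overline MT/\overline MT^+.
\end{equation*}
The left-hand side is spanned by the image of $\overline M$. Choose a set
$B\subseteq M$ whose leading forms give a basis of it.

(1) The $\overline b$ form a minimal homogeneous generating set of the right ideal
$\overline MT$. Right ideals of $T$ are free (see \cite{Co}), and a minimal
homogeneous generating set of a graded free module is a basis. Thus the
$\overline b$ are right linearly independent. They also generate the algebra $R$.
So the Lie subalgebra which they generate has the same enveloping algebra as
$\overline M$, and by PBW it equals $\overline M$.

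(2) By (1), the degree of a nonzero element of $M$ can be lowered by subtracting
an element of $\langle B\rangle$. Since $\Gamma$ is well ordered, $B$ generates
$M$. Right linearly independent elements of $T^+$ generate a free associative
algebra, as one sees by sorting a shortest relation by its first letters. Let $f$
be a nonzero associative polynomial in variables indexed by $B$, and let $f_0$ be
its part of highest weight for the weights $\deg b$. Then
$f_0(\overline b\mid b\in B)$ is nonzero, so it is the leading form of
$f(b\mid b\in B)$. This proves both the freeness and the assertion on degrees.

(3) We have $MT=\sum_bbT$ and $MT^+=\sum_bbT^+$. By (1), no cancellation occurs
among the terms of highest degree in a sum $\sum_bbt_b$. Hence its leading form is
a sum of some of the products $\overline b\,\overline{t_b}$. Conversely, each such
product is the leading form of $bt_b$.
\end{proof}

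\end{document}
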